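\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
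\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Star}{star}
\DeclareMathOperator{\inn}{in}

\begin{document}

\title[Smooth tropical surfaces and tropical ideals]{Smooth Tropical Surfaces are Varieties of Tropical Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth tropical surface in $\R^n$ with rational vertices is the variety of a tropical ideal, with all multiplicities equal to one. So is its product with the Bergman fan of any complex representable matroid. In particular, every loopless matroid of rank three is realized by a tropical ideal. It follows that the realizability problem for tropical ideals is not governed by matroid products: we realize a matroid with no third symmetric power, and the direct sum of two matroids with no tensor product. The second example contradicts the general form of a theorem of Draisma and Rinc\'on, and we locate the gap in its proof. Our ideals are built from a Bogomolov inequality for equivariant sheaves on a toric degeneration.
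\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Tropical ideals were introduced by Maclagan and Rinc\'on \cite{MR18} as equations for tropical geometry that make no reference to a field. Their varieties are polyhedral complexes whose top-dimensional parts are balanced \cite{MR22}. Draisma and Rinc\'on asked which balanced complexes arise in this way \cite[Question 1.1]{DR21}, and related the question to tensor products of matroids. Anderson \cite{And23} then proved that a valuated matroid is the degree one part of a \emph{linear} tropical ideal, meaning one whose linear forms cut out its variety, exactly when it has symmetric powers of all degrees. These powers have since been studied by Jackson and Tanigawa \cite{JT26} and by Nakajima \cite{Nak26}. This line of work suggests that tropical ideals are nearly as rigid as classical ones. We show that for surfaces the opposite is true.

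We write $\T=\R\cup\{\infty\}$ for the min-plus semiring. An ideal $I\subset\T[x_1^{\pm1},\dots,x_n^{\pm1}]$ is a \textbf{tropical ideal} if, for every finite $A\subset\Z^n$, the polynomials of $I$ supported on $A$ are the vectors of a valuated matroid on $A$. Its \textbf{variety} $V(I)$ is the set of $w\in\R^n$ for which the initial ideal $\inn_w(I)$ contains no monomial. If $w$ is a general point of a maximal cell $\sigma$, the \textbf{multiplicity} of $\sigma$ is the rank, in the matroid of $\inn_w(I)$, of the set of exponents orthogonal to $\sigma$ \cite[Section 2]{DR21}. As in \cite{DR21}, all varieties are taken inside the torus $\R^n$. There it makes no difference whether one uses Laurent, polynomial or homogeneous ideals \cite[Section 2]{MR22}. The Bergman fan of a loopless matroid $M$ is denoted $B(M)$.

\begin{definition}
A \textbf{smooth tropical surface} is the support $\Sigma\subset\R^n$ of a finite polyhedral complex, with cells defined over $\Q$, such that for every $w\in\Sigma$ some element of $\mathrm{GL}_n(\Z)$ carries $\Star_w(\Sigma)$ onto $(B(M)/\R\one)\times\{0\}$ for a simple matroid $M$ of rank three.
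\end{definition}

These are the two-dimensional tropical manifolds in $\R^n$ that are defined over $\Q$. The local matroids $M$ need not be representable, and nothing is assumed about the way they are glued.

\begin{theorem}\label{thm:main}
Every smooth tropical surface $\Sigma$ is the variety of a tropical ideal, with all multiplicities equal to one. The same holds for $\Sigma\times B(N)$, for every loopless matroid $N$ representable over $\CC$.
\end{theorem}

The stars of a tropical linear space are Bergman fans \cite[Section 4.4]{MS15}. Taking $N=U_{1,1}$ to account for the line $\R\one$, we obtain the following.

\begin{corollary}\label{cor:planes}
The tropical linear space of every loopless valuated matroid of rank three with rational Pl\"ucker vector is the variety of a tropical ideal, with all multiplicities equal to one. This includes $B(M)$ for every loopless matroid $M$ of rank three.
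\end{corollary}

Anderson asks whether a tropical ideal can realize a tropical linear space that is realizable over no field. If the ideal is not required to be linear, Corollary \ref{cor:planes} says that it can. The matroid need not even be algebraic, as the non-Desargues matroid shows \cite{Lin85}. Nor are matroid products an obstruction.

\begin{theorem}\label{thm:products}
Each of the following is the variety of a tropical ideal, with all multiplicities equal to one.
\begin{enumerate}
\item The Bergman fan of the non-Pappus matroid, which has no third symmetric power.
\item The Bergman fan of the direct sum of the non-Desargues matroid and $M(K_4)$, which have no tensor product.
\end{enumerate}
\end{theorem}

Part (1) shows that linearity of the ideal, which is assumed in the body of \cite{And23} but omitted from the statement in its introduction, is essential to Anderson's equivalence. Part (2) is a counterexample to the general assertion of \cite[Theorem 5.2]{DR21}. That theorem rests on the claim that multiplicity one forces a saturated ideal to be linear, which fails already for classical ideals; see Remark \ref{rem:gap}.

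The idea of the proof is as follows. If $\Sigma$ were the tropicalization of a surface $W$, the linear relations among a set of monomials would be the sections over $W$ of a toric syzygy sheaf. No such $W$ need exist, but Euler characteristics of toric sheaves on it can still be computed from $\Sigma$. In Section \ref{sec:sheaves} we use them to define an \emph{expected} number of sections, which is subadditive and satisfies Serre vanishing. The definition comes from the tilting construction of stability conditions on surfaces \cite{Bri08, AB13}, and is close to the Chern degree functions of Lahoz and Rojas \cite{LR21}. In Section \ref{sec:ideal} we turn expected numbers of relations into a tropical ideal and compute its variety. Section \ref{sec:products} proves Theorem \ref{thm:products}.

\section{Sheaves on a Smooth Tropical Surface}\label{sec:sheaves}

Throughout this section $\Sigma\subset\R^n$ is a smooth tropical surface, and all algebraic varieties are over $\CC$. We refer to \cite{CLS11} for toric geometry.

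\subsection{A Toric Degeneration}
Scaling all coefficients of a tropical ideal by a positive number dilates its variety and preserves multiplicities, so we are free to dilate $\Sigma$. Let $\widehat\Sigma\subset\R^n\times\R$ be the closure of the cone over $\Sigma\times\{1\}$. We call the last coordinate the height.

\begin{lemma}\label{lem:model}
After dilating $\Sigma$, the set $\widehat\Sigma$ is the support of a unimodular subfan $\Delta$ of a projective fan, and every primitive ray generator of $\Delta$ has height $0$ or $1$.
\end{lemma}
\begin{proof}
A suitable rational hyperplane arrangement gives a projective fan with a subfan supported on $\widehat\Sigma$. Make it unimodular by stellar subdivisions, which preserve projectivity. Then dilate so that all vertices at height one become integral. The generators now have height $0$ or $1$, and the cones at height zero are still unimodular. Hence so is every maximal cone with only one generator of height one.

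A maximal cone that is not unimodular contains a lattice point of height one whose coordinates in the generators are all less than $1$. With three generators of height one, this follows from Pick's theorem. With generators $v,v'$ of height one and $q$ of height zero, take a lattice point $v+\alpha(v'-v)+\beta q$ with $0<\alpha<1$ and $0\le\beta<1$. Stellar subdivision at such a point leaves height zero unchanged and replaces each maximal cone containing it by cones of smaller index. Repeating this proves the lemma.
\end{proof}

The slice of $\Delta$ at height one divides $\Sigma$ into vertices $v$, edges $e$ and two-dimensional cells $\sigma$. Let $X$ be the smooth toric variety of $\Delta$, with structure sheaf $\sO$, and let $t$ be the character given by the height. Each cell $\tau$ gives an orbit closure $X_\tau$. The divisor of $t$ is the reduced divisor $X_0=\sum_vX_v$, the fan of $X_v$ has support $\Star_v(\Sigma)$, and the $X_\sigma$ are the closed orbits.

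These varieties are usually not complete. However, the stars of $\Sigma$ are balanced with weights one. By the presentation of toric Chow groups \cite{FS97}, there are therefore homomorphisms
$$\deg\colon A^{2-\dim\tau}(X_\tau)\to\Z$$
sending every closed orbit to $1$. In particular $\Pic(X_v)$, which is generated by the $X_e$ with $v\in e$, carries the bilinear form $D\cdot D'=\deg(DD')$. For $e\ne e'$ the number $X_e\cdot X_{e'}$ is $1$ if $e$ and $e'$ lie in a common cell, and is $0$ otherwise.

\begin{lemma}\label{lem:local}
The form on $\Pic(X_v)_\Q$ is nondegenerate and has exactly one positive eigenvalue. There is a class $\omega_v\in\Pic(X_v)_\Q$ with $(\omega_v+X_e)\cdot X_e=-2$ for every edge $e$ at $v$.
\end{lemma}
\begin{proof}
Suppose first that the fan of $X_v$ is the fan of chains of flats of a simple matroid of rank three. It has a divisor $X_i$ for each element $i$ and a divisor $X_F$ for each flat $F$ of rank two. The class $H=X_i+\sum_{F\ni i}X_F$ does not depend on $i$. Choosing $i$ suitably gives $H\cdot X_F=0$ and $H\cdot X_j=1$, and then $H^2=1$ and $X_F^2=-1$. Thus $H$ and the $X_F$ form an orthogonal basis, and $\omega_v=-3H+\sum_FX_F$ has the required property.

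Two unimodular structures on a two-dimensional fan have a common unimodular refinement. It is obtained from either one by repeatedly subdividing a cone at the sum of its two generators. Such a step adds to the Picard group an orthogonal class $D$ with $D^2=-1$, and replaces the divisors of the two generators by their differences with $D$. Both assertions hold after the step if and only if they hold before it, with $\omega_v$ corresponding to $\omega_v+D$.
\end{proof}

Let $L$ be the restriction to $X$ of an ample equivariant line bundle on the projective toric variety given by Lemma \ref{lem:model}. On each $X_\tau$ it is $\Q$-linearly equivalent to a combination of all the toric divisors with positive coefficients. Hence $L\cdot X_e>0$ for every edge, and the restriction $L_v$ to $X_v$ satisfies $L_v^2>0$.

\subsection{Euler Characteristics}
For a coherent sheaf $E$ on $X_v$, imitate the Riemann--Roch formula and put
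$$\chi_v(E)=\deg\ch_2(E)-\tfrac12\,\omega_v\cdot c_1(E)+\rk E.$$
Compare the Euler characteristic of a matroid in \cite{LLPP24}. This is an integer, since $\ch_2=\frac12c_1^2-c_2$ and Lemma \ref{lem:local} gives $D^2\equiv\omega_v\cdot D\pmod 2$ for all $D\in\Pic(X_v)$. If $G$ is a coherent sheaf on $X_e\subset X_v$, the Grothendieck--Riemann--Roch theorem for the inclusion gives
\begin{equation}\label{eq:edge}
\chi_v(G)=\deg c_1(G)-\tfrac12\rk(G)\,(X_e+\omega_v)\cdot X_e=\deg c_1(G)+\rk G,
\end{equation}
where $c_1(G)$ and $\rk G$ are taken on $X_e$. The result does not depend on the endpoint $v$ of $e$.

By the Mayer--Vietoris sequence for closed covers, a consequence of localization \cite[Section 7]{Qui73}, the Grothendieck group $G_0(X_0)$ is obtained from $\bigoplus_vG_0(X_v)$ by identifying the two images of $G_0(X_e)$ for each bounded edge $e$. So the $\chi_v$ extend to an additive integer-valued function $\chi$ on coherent sheaves supported on $X_0$. It satisfies $\chi(\sO_{X_\sigma})=1$.

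Let $\sC$ be the category of \emph{torus-equivariant} coherent sheaves on $X$ that are killed by a power of $t$. From now on all subsheaves and morphisms are equivariant. Twisting by a character affects none of our invariants, and we suppress such twists. Write $E(s)=E\otimes L^{\otimes s}$, and define additive functions $r$ and $d$ on $\sC$ by
$$\chi(E(s))=\tfrac12r(E)s^2+d(E)s+\chi(E).$$
Every object of $\sC$ is filtered by sheaves on the $X_v$, and for those
\begin{equation}\label{eq:rd}
r(E)=\rk(E)\,L_v^2,\qquad d(E)=\bigl(c_1(E)-\tfrac12\rk(E)\,\omega_v\bigr)\cdot L_v.
\end{equation}
Thus $r(E)\in\Z_{\ge0}$ and $d(E)\in\frac12\Z$. Tensoring with a fixed line bundle preserves $r(E)$ and changes $d(E)$ by at most a constant times $r(E)$. If $r(E)=0$, then $E$ is supported on the $X_e$, and $d(E)\in\Z_{\ge0}$ by \eqref{eq:edge}. If also $d(E)=0$, then $E$ is supported on the closed orbits and $\chi(E)\ge0$.

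\subsection{A Bogomolov Inequality}
A sheaf $E\in\sC$ is \textbf{pure} if all its nonzero subsheaves have $r>0$. The \textbf{slope} of a nonzero pure sheaf is $\mu(E)=d(E)/r(E)$. It is \textbf{semistable} if no subsheaf has larger slope, and \textbf{stable} if every subsheaf $E'$ with $0<r(E')<r(E)$ has smaller slope.

We recall Klyachko's description of a torsion-free equivariant sheaf on $X_v$ \cite{Kly89}. After splitting it into weight spaces for the subgroup that acts trivially on $X_v$, we may regard it as equivariant for the dense torus of $X_v$. Its reflexive hull corresponds to a vector space $V$ with a decreasing filtration $V_e(\bullet)$ for each edge $e$ at $v$. Saturated subsheaves correspond to subspaces of $V$ with the induced filtrations. The coefficient of $X_e$ in $c_1$ is the sum of the jumps of $V_e$, counted with multiplicity.

In particular, $d$ is bounded above on the subsheaves of such a sheaf. By filtering, the same holds for every object of $\sC$. The usual arguments \cite[Sections 1.3--1.6]{HL10} then give each pure sheaf a Harder--Narasimhan filtration, with extreme slopes $\mu_{\max}$ and $\mu_{\min}$. They also give each semistable sheaf a filtration with stable factors of the same slope.

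\begin{lemma}\label{lem:bogv}
There is a constant $C_0$ such that every stable sheaf $E$ on a component $X_v$ satisfies $\chi(E)\le r(E)\bigl(\frac12\mu(E)^2+C_0\bigr)$.
\end{lemma}
\begin{proof}
Passing to the reflexive hull preserves $r$, $d$ and stability, and does not decrease $\chi$. So let $E$ be reflexive of rank $k$, with data $(V,V_e)$. Any two filtrations are split by a common basis, so $E$ is locally free. Let $\langle V_e,V_{e'}\rangle$ be the sum, over such a basis, of the products of the two jumps. The description of equivariant Chern classes by piecewise polynomials \cite{Pay08} gives
$$2\deg\ch_2(E)=\sum_{e,e'}(X_e\cdot X_{e'})\langle V_e,V_{e'}\rangle.$$

Given a Hermitian metric on $V$, let $\Phi_e$ be the operator that acts as the scalar $i$ on the orthogonal complement of $V_e(i+1)$ in $V_e(i)$. By \eqref{eq:rd}, stability of $E$ is stability of the system of filtrations with respect to the positive weights $L\cdot X_e$. By the Kempf--Ness theorem for filtered vector spaces \cite{Tot94, Kly98}, a stable system admits a metric for which $\sum_e(L\cdot X_e)\Phi_e$ is scalar. We use this metric.

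Each $\Phi_e$ is a scalar plus a sum of orthogonal projections onto steps of $V_e$. Projections onto subspaces $W,W'$ satisfy $\tr(P_WP_{W'})\ge\dim(W\cap W')$. Hence $\tr(\Phi_e\Phi_{e'})\ge\langle V_e,V_{e'}\rangle$, with equality when $e=e'$. Write the trace-free part of $\Phi_e$ as a matrix $\Psi_e$ in an orthonormal basis, and put $D_{ij}=\sum_e(\Psi_e)_{ij}X_e\in\Pic(X_v)_\CC$. Since $X_e\cdot X_{e'}\ge0$ for $e\neq e'$,
$$2\deg\ch_2(E)\le\sum_{e,e'}(X_e\cdot X_{e'})\tr(\Phi_e\Phi_{e'})=\frac{c_1(E)^2}{k}+\sum_{i,j}D_{ij}\cdot\overline{D_{ij}}.$$
By the choice of metric $L_v\cdot D_{ij}=0$, so the last sum is nonpositive by Lemma \ref{lem:local}. The same lemma gives $D^2\le(D\cdot L_v)^2/L_v^2$ for every real class $D$. Therefore
$$\chi(E)\le\frac{(c_1(E)-k\omega_v/2)^2}{2k}+k\Bigl(1-\frac{\omega_v^2}{8}\Bigr)\le\frac{d(E)^2}{2r(E)}+k\Bigl(1-\frac{\omega_v^2}{8}\Bigr).$$
There are finitely many vertices, so the lemma follows.
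\end{proof}

The next step passes from the components to all thickenings of $X_0$ at once. It is what allows us to treat surfaces that are not fans.

\begin{proposition}\label{prop:bog}
There is an integer $C$ such that every semistable $E\in\sC$ satisfies $\chi(E)\le r(E)\bigl(\frac12\mu(E)^2+C\bigr)$.
\end{proposition}
\begin{proof}
We may assume that $E$ is stable, of slope $\mu$. Multiplication by $t$ has nonzero kernel. If its image were nonzero, it would be a subsheaf of slope greater than $\mu$. So $tE=0$.

Number the vertices, and let $E_j$ be the largest subsheaf of $E$ supported on $X_{v_1}\cup\dots\cup X_{v_j}$. As $X_0$ is reduced, $G=E_j/E_{j-1}$ is a torsion-free sheaf on $X_{v_j}$. Suppose $G\neq0$, and let $J=\sO(X_{v_j}-X_0)$ be the ideal of the other components.

The subsheaf $JE$ is supported on $X_{v_j}$, and embeds in $G$ with $r(JE)=r(G)$. It is also a quotient of $J\otimes E$. Hence $\mu_{\min}(G)\ge\mu_{\min}(J\otimes E)\ge\mu-C_1$, for a constant $C_1$ independent of $E$. On the other hand $JE_{j-1}=0$ by purity, so multiplication defines a map $J\otimes G\to E$. It is injective at the generic point of $X_{v_j}$, and so is injective. Enlarging $C_1$, we get $\mu_{\max}(G)\le\mu+C_1$.

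It follows that $E$ is filtered by stable sheaves on components, with invariants $r_i,\mu_i$ satisfying $|\mu_i-\mu|\le C_1$. Since $\sum r_i\mu_i^2=r(E)\mu^2+\sum r_i(\mu_i-\mu)^2$, Lemma \ref{lem:bogv} gives the result for any $C\ge C_0+C_1^2/2$.
\end{proof}

We now \emph{replace $\chi$ by $\chi-Cr$}. This does not change $r$, $d$, or the value of $\chi$ on sheaves with $r=0$. A pure sheaf whose Harder--Narasimhan factors have invariants $r_i,\mu_i$ now satisfies
\begin{equation}\label{eq:bog}
\chi(E)\le\tfrac12\sum_ir_i\mu_i^2.
\end{equation}

\subsection{Expected Sections}
Call $E\in\sC$ \textbf{positive} if all its nonzero pure quotients have positive slope. Call it \textbf{nonpositive} if it is pure and has no subsheaf of positive slope. Positive sheaves are closed under quotients and extensions, and nonpositive sheaves under subsheaves and direct sums. By the Harder--Narasimhan filtration, every $E$ has a positive subsheaf $E^+$ with $E/E^+$ nonpositive.

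\begin{definition}
A morphism $E'\to E$ in $\sC$ is \textbf{admissible} if $E'$ is positive and the kernel is nonpositive. The \textbf{expected number of sections} of $E$ is
$$h(E)=\sup\{\chi(E') : E'\to E\text{ is admissible}\}\in\Z_{\ge0}\cup\{\infty\}.$$
We say that $E$ is \textbf{acyclic} if it is positive and $h(E)=\chi(E)$.
\end{definition}

Admissible morphisms are the subobjects of $E^+$ in a tilted heart, but we will not need derived categories.

\begin{proposition}\label{prop:h}
The function $h$ has the following properties.
\begin{enumerate}
\item If $E$ is pure, then $h(E)<\infty$.
\item If $0\to E_1\to E\to E_2$ is exact, then $h(E_1)\le h(E)\le h(E_1)+h(E_2)$.
\item If $E_1,E_2\subset E$, then $h(E_1)+h(E_2)\le h(E_1\cap E_2)+h(E)$.
\item If $0\to E_1\to E\to E_2\to0$ is exact and $E_1$ is acyclic, then $h(E)=\chi(E_1)+h(E_2)$. In particular, extensions of acyclic sheaves are acyclic.
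\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $E'\to E$ is admissible, then $E'$ is pure and $d(E')$ is at most the value of $d$ on the image, which is bounded. All slopes of $E'$ are positive, so \eqref{eq:bog} gives $\chi(E')\le\frac12d(E')^2$.

(2) The first inequality is clear. Let $E'\to E$ be admissible, and let $K$ be the kernel of $E'\to E_2$. Then $K^+\to E_1$ and $E'/K^+\to E_2$ are admissible, and $\chi(E')=\chi(K^+)+\chi(E'/K^+)$.

(3) Direct sums of admissible morphisms are admissible. Now apply (2) to $0\to E_1\cap E_2\to E_1\oplus E_2\to E$.

(4) If $E'\to E_2$ is admissible, so is $E\times_{E_2}E'\to E$, and its source is an extension of $E'$ by $E_1$. Thus $h(E)\ge\chi(E_1)+h(E_2)$. The reverse inequality is (2).
\end{proof}

\begin{proposition}[Serre vanishing]\label{prop:serre}
If $E$ is pure, then $E(s)$ is acyclic for all sufficiently large $s$.
\end{proposition}
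\begin{proof}
Assume $E\ne0$. Put $r=r(E)$ and $\bar s=s+\mu_{\max}(E)$. All implied constants below depend only on $E$. For large $s$ the sheaf $E(s)$ is positive. Suppose that $E'\to E(s)$ is admissible and that
$$\chi(E')>\chi(E(s))=\tfrac12r\bar s^2+O(s).$$
The Harder--Narasimhan factors of $E'$ have invariants $r_i,\mu_i$ with $0<\mu_i\le\bar s$, because the first factor does not map to zero. Since the kernel is nonpositive, a subsheaf of $E'$ with image $G$ has $d\le\bar s\,r(G)$. Let $E''\subset E'$ be the step of the filtration formed by the factors with $\mu_i>\bar s/2$, and put $Q=E'/E''$.

We first show that $E''$ embeds in $E(s)$ with $r(E'')=r$. By \eqref{eq:bog},
$$\chi(E')\le\tfrac12\bar s\,d(E'')+\tfrac14\bar s\,d(Q)=\tfrac14\bar s\,\bigl(d(E'')+d(E')\bigr).$$
If the image $G$ of $E''$ had $r(G)\le r-1$, this would be at most $\frac14(2r-1)\bar s^2$, which is too small. So $r(G)=r$. Again by \eqref{eq:bog},
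$$2\chi(E')\le\bar s\,d(E')-\sum_ir_i\mu_i(\bar s-\mu_i)\le r\bar s^2-\tfrac12\bar s\,\bigl(\bar s\,r(E'')-d(E'')\bigr)\le r\bar s^2-\tfrac12\bar s^2\bigl(r(E'')-r\bigr).$$
Hence $r(E'')=r$ for large $s$, and $E''\to E(s)$ is injective by purity.

Let $T=E(s)/E''$ and $\delta=d(T)$. Then $r(T)=0$, so $\delta\in\Z_{\ge0}$. From $d(E')\le d(E(s))$ we get $d(Q)\le\delta$, and so $\chi(Q)\le\bar s\delta/4$. Our assumption says that $\chi(T)<\chi(Q)$. This is impossible if $\delta=0$, since then $\chi(T)\ge0$.

Suppose that $\delta\ge1$. The factors of $E''(-s)$ have slopes $\mu_{\max}(E)-\lambda_i$, where $0\le\lambda_i<\bar s/2$ and $\sum r_i\lambda_i=\delta+O(1)$. In particular $\lambda_i=O(\delta)$, and therefore
$$\sum r_i\lambda_i^2\le(\delta+O(1))\max_i\lambda_i\le\tfrac12\bar s\delta+O(\delta).$$
Now \eqref{eq:bog} gives $\chi(E''(-s))\le\bar s\delta/4+O(\delta)$. Consequently
$$\chi(T)=s\delta+\chi(E)-\chi(E''(-s))\ge\bigl(\tfrac34s-O(1)\bigr)\delta.$$
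For large $s$ this exceeds $\bar s\delta/4$, a contradiction.
\end{proof}

\section{Constructing the Tropical Ideal}\label{sec:ideal}

In this section we prove Theorem \ref{thm:main}. Let $Y\subset(\CC^*)^m$ be the intersection of the torus with a linear space whose coordinates $y_1,\dots,y_m$ represent $N$. Its tropicalization is $B(N)$. We allow $m=0$, which gives the first assertion of the theorem. If $n=2$ then $\Sigma=\R^2$ and a classical ideal suffices, so we assume $n\ge3$.

Put $\ell=n+m$ and $\Gamma=\Sigma\times B(N)\subset\R^\ell$, and write $z=(x_1,\dots,x_n,y_1,\dots,y_m)$. A \textbf{monomial} is an expression $t^kz^u$ with $k\in\Z$ and $u\in\Z^\ell$. We identify it with the tropical term that has coefficient $k$ and exponent $u$. In particular $1$ denotes $t^0z^0$. For $w\in\R^\ell$, the \textbf{weight} of $t^kz^u$ is $k+w\cdot u$, and $Z_w$ is the set of monomials of positive weight. We write $S+b$ for $S\cup\{b\}$, and $f(B\mid S)=f(S\cup B)-f(S)$ for a set function $f$.

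\subsection{Polymatroids of Monomials}
Let $\sA$ be the equivariant quasi-coherent sheaf on $X$ whose sections over every toric chart are $\CC[t^{\pm1},x^{\pm1}]\otimes\CC[Y]$. The torus acts trivially on $\CC[Y]$. For a set $S$ of monomials, let $F_S\subset\sA$ be the subsheaf that they generate. For finite $S$ we have the syzygy sequence
$$0\to R_S\to\sO^S\to F_S\to0.$$
We abbreviate $E/t^kE$ to $E/t^k$. Since $t$ acts injectively on $F_S$, the sheaf $R_S/t^k$ embeds in $\sO^S/t^k$ and is pure. Let $\fm_\sigma\subset\sO$ be the ideal of $X_\sigma$.

Only finitely many syzygy sheaves will need to be acyclic. The following lemma selects them.

\begin{lemma}\label{lem:witness}\leavevmode
\begin{enumerate}
\item There is a finite family of finite sets $S$, with $1\notin S$ and $1\in F_S$, such that every vector of $\R^{\ell+1}$ outside $\widehat\Sigma\times B(N)$ pairs positively with all monomials of some $S$ in the family.
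\item Let $\sigma$ be a two-dimensional cell of $\Sigma$, and let $\sigma'$ be the cone of a maximal chain of flats of $N$. The group of monomials that have weight zero throughout $\sigma\times\sigma'$ has a finite generating set $B\not\ni1$, and there is a finite set $S$, such that: $S\subset Z_w$ for all $w$ in the relative interior of $\sigma\times\sigma'$; the quotient $F_{S+1}/F_S$ is $0$ or $\sO_{X_\sigma}$; and $B\subset F_{S+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each maximal cone of $\Delta$, fix finitely many generators of the semigroup of characters regular on its chart. A vector outside $\widehat\Sigma$ pairs negatively with one generator from each chart. Let $S$ consist of their inverses. For a vector outside $B(N)$, some circuit $C$ of $N$ has its minimum at a single element $i$. In that case take $S=\{y_j/y_i: j\in C\setminus i\}$.

(2) Let $\widehat\sigma\in\Delta$ be the cone over $\sigma$, and let $B_0$ be a basis of the characters orthogonal to it. For every other maximal cone $\tau$, the separation lemma gives a character $a_\tau$ that is nonpositive on $\tau$ and positive on the relative interior of $\widehat\sigma$. Put in $S$ all $a_\tau$, all $ba_\tau$ with $b\in B_0$, and three characters generating $\fm_\sigma$ on the chart of $\widehat\sigma$. Checking on each chart gives $\fm_\sigma\cdot1\subset F_S$ and $B_0\subset F_{S+1}$.

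Let $\gamma(i)$ be the rank of the first flat of the chain that contains $i$. Add to $S$ all $y_i/y_j$ with $\gamma(i)<\gamma(j)$. Let $B$ consist of $B_0$ and all $y_i/y_j$ with $i\ne j$ and $\gamma(i)=\gamma(j)$. In the latter case $y_i$ is a linear combination of $y_j$ and of variables with smaller $\gamma$, so $y_i/y_j\in F_{S+1}$. Finally $F_{S+1}/F_S$ is an equivariant quotient of $\sO_{X_\sigma}$, and so is $0$ or $\sO_{X_\sigma}$.
\end{proof}

Call the following finitely many pairs \textbf{witnesses}: the pair $(\{1\},t)$, the pairs $(S,1)$ from both parts of Lemma \ref{lem:witness}, and the pairs $(S+1,b)$ with $b\in B$ from part (2). By Proposition \ref{prop:serre} we can fix $s$ so that the sheaves
$$\sO/t,\qquad\fm_\sigma/t\sO,\qquad R_S/t,\qquad R_{S+b}/t$$
become acyclic after twisting by $L^{\otimes s}$, for all cells $\sigma$ and all witnesses $(S,b)$. \emph{From now on $\chi(E)$, $h(E)$ and acyclicity of $E$ refer to $E(s)$.} Put $c=\chi(\sO/t)$. Proposition \ref{prop:h}(4) gives
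\begin{equation}\label{eq:values}
h(\sO/t^k)=ck,\qquad h(\fm_\sigma/t^k\sO)=ck-1,\qquad h(\sO_{X_\sigma})=1.
\end{equation}

A \textbf{cutoff} is a function $\theta\colon\Z^\ell\to\Z$. Cutoffs form a directed set under the pointwise order. Call $t^ku$-type monomials $t^kz^u$ with $k\ge\theta(u)$ \textbf{deep}, and let $G_\theta\subset\sA$ be generated by the deep monomials. Given a finite set $S$, choose $k\ge1$ such that all of $t^kS$ is deep, and define
$$K_\theta(S)=\ker\bigl(\sO^S/t^k\to\sA/G_\theta\bigr),\qquad f_\theta(S)=ck|S|-h(K_\theta(S)).$$
This is an integer, because $K_\theta(S)$ is pure. Increasing $k$ by one extends $K_\theta(S)$ by the acyclic subsheaf $t^k\sO^S/t^{k+1}\sO^S$, so $f_\theta(S)$ does not depend on $k$.

\begin{lemma}\label{lem:poly}
The function $f_\theta$ is nondecreasing and submodular, and it vanishes on sets of deep monomials. If $\theta\le\theta'$, then $f_\theta(b\mid S)\le f_{\theta'}(b\mid S)$. Multiplication by a monomial carries $f_\theta$ to the function of the translated cutoff.
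\end{lemma}
\begin{proof}
Use a single large $k$ for all the sets involved. Monotonicity follows from Proposition \ref{prop:h}(2) and the exact sequence
\begin{equation}\label{eq:addone}
0\to K_\theta(S)\to K_\theta(S+b)\to\sO/t^k.
\end{equation}
Submodularity follows from Proposition \ref{prop:h}(3), as $K_\theta(S)\cap K_\theta(S')=K_\theta(S\cap S')$ inside $K_\theta(S\cup S')$. So does the comparison of cutoffs, as $K_{\theta'}(S+b)\cap K_\theta(S)=K_{\theta'}(S)$ inside $K_\theta(S+b)$. If $S$ is deep, then $K_\theta(S)=\sO^S/t^k$. Finally, multiplication by a monomial is an automorphism of $\sA$ up to a character.
\end{proof}

\begin{lemma}\label{lem:bounds}\leavevmode
\begin{enumerate}
\item If $(S,b)$ is a witness, then $f_\theta(b\mid S)\le\chi(F_{S+b}/F_S)$ for every $\theta$.
\item If $w\in\Gamma$, and $Z_w$ contains $S$ and all deep monomials, then $f_\theta(1\mid S)\ge1$.
\end{enumerate}
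\end{lemma}
\begin{proof}
(1) The sheaf $Q=F_{S+b}/F_S$ is $0$ or $\sO_{X_\sigma}$, so $tQ=0$ and $h(Q)=\chi(Q)$. The kernel and cokernel of $F_S/t^k\to F_{S+b}/t^k$ are both isomorphic to $Q$, so these two sheaves have the same $\chi$. Hence the acyclic subsheaf $K'=R_{S+b}/t^k$ of $K_\theta(S+b)$ satisfies
$$h(K')=\chi(R_S/t^k)+ck.$$
The intersection $K''=K'\cap K_\theta(S)$ is the kernel of $\sO^S/t^k\to F_{S+b}/t^k$. It is an extension of $Q$ by the acyclic sheaf $R_S/t^k$, so $h(K'')=\chi(R_S/t^k)+\chi(Q)$. Proposition \ref{prop:h}(3) now gives
$$h(K_\theta(S+b))-h(K_\theta(S))\ge h(K')-h(K'')=ck-\chi(Q).$$

(2) Write $w=(w',w'')$, where $w'$ lies in a two-dimensional cell $\sigma$ and $w''\in B(N)$. Consider the equivariant ideal $\mathfrak a=\{g\in\sO: g\cdot1\in F_S+G_\theta\}$, and suppose that $\mathfrak a\not\subset\fm_\sigma$. Then $1\in F_S+G_\theta$ on the chart of $\sigma$. Characters regular on that chart have nonnegative weight. Taking torus-invariant parts, we find that $1$ is a linear combination in $\CC[Y]$ of monomials $y^u$ with $w''\cdot u>0$. This is impossible, since $w''$ lies in the tropicalization of $Y$.

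So $\mathfrak a\subset\fm_\sigma$, and for $b=1$ the last map of \eqref{eq:addone} lands in $\fm_\sigma/t^k\sO$. The claim follows from Proposition \ref{prop:h}(2) and \eqref{eq:values}.
\end{proof}

\subsection{From Polymatroids to Valuated Matroids}
So far each monomial behaves like a space of $c$ sections. We now choose one generic section in each space, and let the cutoff grow.

For finite $A\subset\Z^\ell$ and $p\in\Z^A$, call
$$U(p)=\{t^kz^u: u\in A,\ k\ge p_u\}$$
an \textbf{upset}. All but finitely many of its elements are deep, so $f_\theta$ extends to the subsets of any upset. For such a subset $U$ put
$$\rho_\theta(U)=\min_{U'\subset U}\bigl(f_\theta(U')+|U\setminus U'|\bigr).$$
This is the rank function of the matroid induced by $f_\theta$, a construction of Edmonds and Rota \cite[Section 11.1]{Oxl11}.

\begin{lemma}\label{lem:core}
The minimum has a largest minimizer $U^\theta$, and the following hold.
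\begin{enumerate}
\item If $U\subset W$ and $\theta\le\theta'$, then $U^{\theta'}\subset W^\theta$.
\item For a finite set $B$ disjoint from $U$, we have $\rho_\theta(B\mid U)\le f_\theta(B\mid U^\theta)$.
\item For $b\notin U$, we have $\rho_\theta(b\mid U)=0$ if and only if $f_\theta(b\mid U^\theta)=0$.
\end{enumerate}
In particular, $\rho_\theta(b\mid U)\in\{0,1\}$ is nondecreasing in $\theta$.
\end{lemma}
\begin{proof}
Let $U_1$ be a minimizer for $(U,\theta')$ and $U_2$ one for $(W,\theta)$. By Lemma \ref{lem:poly} and the minimality of $U_1$,
$$f_\theta(U_1\cup U_2)-f_\theta(U_2)\le f_{\theta'}(U_1)-f_{\theta'}(U_1\cap U_2)\le|U_1\setminus U_2|.$$
So $U_1\cup U_2$ is a minimizer for $(W,\theta)$. This proves (1), and also that a largest minimizer exists. Testing the subset $U^\theta\cup B$ gives (2). If $\rho_\theta(b\mid U)=0$, then a minimizer for $U+b$ has the form $U'+b$, where $U'$ is a minimizer for $U$ and $f_\theta(b\mid U')=0$. Together with (2) this gives (3). The last assertion follows from (1), (3) and Lemma \ref{lem:poly}.
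\end{proof}

We say that $U$ \textbf{spans} $b$ if $\rho_\theta(b\mid U)=0$ for every $\theta$, or equivalently for all sufficiently large $\theta$.

\begin{proposition}\label{prop:ideal}
There is a tropical ideal $I\subset\T[z^{\pm1}]$, whose circuits have integer coefficients up to scaling, with the following property. Let $U$ be an upset and let $b\notin U$ satisfy $tb\in U$. Then $U$ spans $b$ if and only if some circuit of $I$ has $b$ as a term and all its other terms in $U$.
\end{proposition}
\begin{proof}
For finite $A\subset\Z^\ell$ define $g_A\colon\Z^A\to\Z$ by
$$g_A(p)=\lim_\theta\bigl(\rho_\theta(U(p))-\rho_\theta(U(0))\bigr).$$
The difference is a finite signed sum of increments $\rho_\theta(b\mid U)$, so it is eventually constant. The function $g_A$ is submodular, and $g_A(p)-g_A(p+e_u)\in\{0,1\}$ for each unit vector $e_u$. Translation by $t$ gives $g_A(p+\one)=g_A(p)+g_A(\one)$.

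Thus $g_A$ is an integer-valued $L$-convex function. By Murota's conjugacy theorem \cite[Theorem 8.12]{Mur03}, it is the discrete Legendre transform of a unique integer-valued $M$-convex function. The bound on the increments confines the domain of the latter to $\{-1,0\}^A$, where $M$-convexity is the valuated exchange axiom. So there is a unique Pl\"ucker vector $\nu_A$ on $A$, with values in $\Z\cup\{\infty\}$, such that
\begin{equation}\label{eq:legendre}
g_A(p)=-\min_B\Bigl(\nu_A(B)+\sum_{u\in B}p_u\Bigr).
\end{equation}

These valuated matroids are compatible with restriction. Let $u\notin A$. If $U$ does not span $b$, as shown by a cutoff $\theta$, then adding to $U$ the monomials $t^kz^u$ with $k\ge j$ does not change this, provided that $j\ge\theta(u)$. Hence, for fixed $p$ and large $j$,
$$g_{A+u}(p,j)-g_{A+u}(0,j)=g_A(p).$$
By \eqref{eq:legendre}, the restriction of $\nu_{A+u}$ to $A$ equals $\nu_A$ up to a constant. The $\nu_A$ are also compatible with translation in $\Z^\ell$, by Lemma \ref{lem:poly}. The union $I$ of their sets of vectors is therefore a tropical ideal.

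For the last assertion write $U+b=U(p)$ and $b=t^{p_u}z^u$. Then $U$ spans $b$ exactly when $g_A(p)=g_A(p+e_u)$, that is, when some minimizing basis $B$ in \eqref{eq:legendre} avoids $u$. We use the standard description of valuated circuits \cite{MT01}. If there is such a basis, then the fundamental circuit $P$, with $P_u=p_u$ and
$$P_{u'}=p_u+\nu_A(B+u-u')-\nu_A(B)\qquad(u'\in B),$$
satisfies $P\ge p$, as required. Conversely, let $P\ge p$ be a circuit with $P_u=p_u$, and let $B$ be a minimizing basis that contains $u$. Orthogonality of circuits and cocircuits gives $u'\notin B$ with $P_{u'}+\nu_A(B-u+u')\le P_u+\nu_A(B)$. Then $B-u+u'$ is a minimizing basis that avoids $u$.
\end{proof}

\subsection{The Variety}
It remains to transfer Lemma \ref{lem:bounds} from the polymatroids $f_\theta$ to the ideal $I$. A single circuit of $I$ turns out to be enough for this.

\begin{lemma}\label{lem:nonzero}
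The ideal $I$ has a circuit.
\end{lemma}
\begin{proof}
As $n\ge3$, there is $w\in\R^n$ with $(w,0)\notin\widehat\Sigma$. Lemmas \ref{lem:witness}(1) and \ref{lem:bounds}(1) give a finite set $S$, all of whose $x$-exponents pair positively with $w$, such that $f_\theta(b\mid bS)=0$ for all monomials $b$ and all $\theta$. Likewise $f_\theta(tb\mid b)=0$.

Let $A\subset\Z^\ell$ be a box, and let $A_0$ be the set of $u\in A$ for which some $z$-exponent of $z^uS$ lies outside $A$. Take the box so large that $c|A_0|<|A|$. By descending induction on the pairing with $w$, there is an integer $k$, independent of $\theta$, such that the upset $U(0)$ on $A$ lies in the $f_\theta$-closure of $\{t^{-k}z^u:u\in A_0\}$. Thus, for fixed $\theta$ and $j\to\infty$,
$$\rho_{\theta+j}(U(0))\le f_{\theta+j}(U(0))\le c|A_0|\,j+O(1).$$

Suppose that $I$ has no circuit. By Proposition \ref{prop:ideal} we can choose $\theta$ so that $\rho_{\theta'}(U(0))-\rho_{\theta'}(U(\one))=|A|$ for all $\theta'\ge\theta$. Since $\rho_{\theta'}(U(\one))=\rho_{\theta'-1}(U(0))$, we get $\rho_{\theta+j}(U(0))\ge|A|\,j$. This is a contradiction.
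\end{proof}

\begin{lemma}\label{lem:absorb}
Let $w\in\R^\ell$ and let $S\subset Z_w$ be finite. There is an upset $U\subset Z_w$ such that $f_\theta(S\mid U^\theta)=0$ for all $\theta$. The same then holds for every larger upset.
\end{lemma}
\begin{proof}
Fix a circuit of $I$ with integer coefficients. Given $b\in S$, multiply it by a monomial so that one of its terms of least weight becomes $b$. Let $U_b\subset Z_w$ be the upset generated by $tb$ and the other terms. By Proposition \ref{prop:ideal} it spans $b$, so $f_\theta(b\mid U_b^\theta)=0$ by Lemma \ref{lem:core}(3). By Lemma \ref{lem:core}(1), any upset containing all the $U_b$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that $\Gamma\subset V(I)$. If $w\notin V(I)$, then some circuit has a unique term of least weight, which we may take to be $1$. By Proposition \ref{prop:ideal}, some upset $U\subset Z_w$ spans $1$. Choose $\theta$ so that all deep monomials lie in $Z_w$. Then $f_\theta(1\mid U^\theta)=0$ by Lemma \ref{lem:core}(3), so $w\notin\Gamma$ by Lemma \ref{lem:bounds}(2).

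Conversely, let $w\notin\Gamma$. Lemmas \ref{lem:witness}(1) and \ref{lem:bounds}(1) give $S\subset Z_w$ with $f_\theta(1\mid S)=0$ for all $\theta$. Choose $U\subset Z_w$ as in Lemma \ref{lem:absorb}, with $t\in U$. Then $f_\theta(1\mid U^\theta)=0$ for all $\theta$, so $U$ spans $1$. By Proposition \ref{prop:ideal}, some circuit has $1$ as its only term of least weight. Hence $V(I)=\Gamma$ as sets.

To compute multiplicities, let $w$ be a general point of a cell $\sigma\times\sigma'$. Take $S$ and $B$ from Lemma \ref{lem:witness}(2), and let $b=t^kz^u\in B$. Choose $U\subset Z_w$ as in Lemma \ref{lem:absorb}, containing $t$ and $tb$. Lemmas \ref{lem:core}(2) and \ref{lem:bounds}(1) give
$$\rho_\theta(\{1,b\}\mid U)\le f_\theta(\{1,b\}\mid U^\theta)\le f_\theta(1\mid S)+f_\theta(b\mid S+1)\le1.$$
Since $w\in V(I)$, we have $\rho_\theta(1\mid U)=1$ for large $\theta$. Therefore the upset $U+1$ spans $b$. The resulting circuit has initial form supported on the exponents $0$ and $u$, and this form is not a monomial. So $0$ and $u$ are parallel in the matroid of $\inn_w(I)$.

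Because $\sigma$ has an integral vertex, the exponents $u$ of the elements of $B$ generate the whole lattice orthogonal to $\sigma\times\sigma'$. By translation invariance, this lattice lies in a single parallel class. It has rank one, so the multiplicity is one.
\end{proof}

\section{Matroid Products}\label{sec:products}

The two Bergman fans of Theorem \ref{thm:products} are realized by Theorem \ref{thm:main}, with $N=U_{1,1}$ and $N=U_{1,1}\oplus M(K_4)$ respectively. In this section we check that the corresponding matroid products do not exist. We claim no novelty for these two facts. Mason \cite{Mas81} first showed that symmetric powers can fail to exist, and the tensor product of the non-Desargues matroid with $M(K_4)$ is considered in \cite{BGILPS25}. We include proofs because of the conflict with \cite{DR21}.

\subsection{Symmetric Powers}
Let $M$ be a loopless matroid of rank three on a set $E$. We need only two properties of a third symmetric power of $M$. It is a matroid of rank $10$ on the set $\Sym_3(E)$ of cubic monomials, and $F\cdot\Sym_2(E)$ is one of its flats for every flat $F$ of $M$ \cite[Section 2.3]{And23}. The next proof is the classical Cayley--Bacharach argument.

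\begin{proposition}\label{prop:pappus}
The non-Pappus matroid has no third symmetric power.
\end{proposition}
\begin{proof}
The elements are $l_i,m_i,n_i$ for $i\in\{0,1,2\}$, with subscripts read modulo $3$. The three-point lines are the sets $F_{ij}=\{l_i,m_j,n_{i+j}\}$ with $(i,j)\ne(0,0)$. For each such pair, let $q_{ij}$ be the product $\prod_{i'>i}l_{i'}\prod_{j'>j}m_{j'}$, completed to a cubic by a power of $l_{i+1}$.

List $l_0l_1l_2$, $m_0m_1m_2$, $n_0n_1n_2$, and then the eight $q_{ij}$ in lexicographic order. Pair them with the flats $\emptyset$, $\{l_0\}$, $\{l_0,m_0\}$, and the $F_{ij}$. No monomial has a factor in its own flat, while each earlier monomial does. So these $11$ monomials would be independent in a matroid of rank $10$.
\end{proof}

\subsection{Tensor Products}
A \textbf{tensor product} of loopless matroids $M$ and $N$ is a matroid of rank $\rk(M)\rk(N)$ on $E(M)\times E(N)$ in which each row $\{a\}\times E(N)$ is a copy of $N$ and each column $E(M)\times\{e\}$ is a copy of $M$, under the obvious bijections.

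\begin{proposition}\label{prop:desargues}
The non-Desargues matroid and $M(K_4)$ have no tensor product.
\end{proposition}
\begin{proof}
Throughout, $\{i,j,k\}=\{1,2,3\}$. The non-Desargues matroid has elements $o,a_i,b_i,c_i$ and three-point lines $\{o,a_i,b_i\}$, $\{a_j,a_k,c_i\}$ and $\{b_j,b_k,c_i\}$. Label the vertices of $K_4$ by $0,1,2,3$, and suppose that $P$ is a tensor product, of rank $9$. Let $S_a$ consist of the six elements $(a_i,jk)$ and $(c_i,0i)$, and define $S_b$ likewise.

The rows of $a_1,a_2,a_3$ have rank $3$ and together span $P$, so the three elements $(a_i,jk)$ are independent. They lie in the union $H$ of the columns $12,13,23$, which has rank at most $6$. Together with $H$, the elements $(c_i,0i)$ span the rows of the basis $c_1,c_2,c_3$, and hence span $P$. So they are independent over $H$, and $S_a$ has rank $6$.

The set $S_a$ lies in the closure of the six elements $(a_j,0i)$ with $i\ne j$, so it spans them. The same holds for $S_b$. Thus $S_a\cup S_b$ spans the columns $01,02,03$, and has rank $9$. But $S_b$ lies in the closure of $S_a\cup\{(o,12),(o,13)\}$, which has only $8$ elements.
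\end{proof}

This completes the proof of Theorem \ref{thm:products}.

\begin{remark}\label{rem:gap}
The proof of \cite[Theorem 5.2]{DR21} uses \cite[Proposition 5.7]{DR21}. This asserts that if a homogeneous saturated tropical ideal $J$ with Boolean coefficients has variety $B(M)$ with weights one, then its degree one part is $M$.

For a counterexample, tropicalize, with the trivial valuation, the ideal of the union of the line $x_1+x_2+x_3=0$ and the point $[1:1:1]$ in $\mathbb P^2_\CC$. The result is homogeneous and saturated. Its variety is $B(U_{2,3})\cup\R\one=B(U_{2,3})$ with weights one, yet it contains no linear form.

The step that fails passes from a binomial $x_i\oplus x_j$ in an initial ideal of the Laurent ideal to a linear form in $J$. In general only a monomial multiple of this binomial is an initial form of $J$. The rest of the argument in \cite{DR21} is unaffected when the ideal is assumed to be linear. We make no claim about the particular fan $B(V_8\oplus U_{2,3})$ considered there.
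\end{remark}

\subsection{Open Questions}
Rationality of the vertices was used to construct the degeneration in Lemma \ref{lem:model}.

\begin{question}
Does Theorem \ref{thm:main} hold for smooth tropical surfaces with rational slopes and arbitrary real vertices?
\end{question}

The restriction to surfaces is more serious. Our function $h$ comes from a single tilt, and in higher dimension one would need inequalities for the higher Chern characters of toric sheaves.

\begin{question}
Which matroids of rank four have Bergman fans that are varieties of tropical ideals? Does every matroid representable over a division ring have this property?
\end{question}

\end{document}
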